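\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Simple Analysis of Maximum Clique Algorithms\\ for Hyperbolic Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oh and Oh showed that a maximum clique of a hyperbolic random graph with $n$ vertices, $m$ edges and parameter $1/2<\alpha<1$ can be found in $O(m+n^{4.5(1-\alpha)})$ expected time from a geometric representation, and in $O(m+n^{6(1-\alpha)})$ expected time from the graph alone.
We give a short, self-contained proof of both bounds.
Given a representation, the algorithm solves one bipartite matching problem per vertex, with no preprocessing.
Its analysis is a single moment computation and uses no concentration inequality.
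The same computation covers the case without a representation.
The resulting expected running times are also smaller: $O(n+n^{3.5(1-\alpha)}\log n)$ and $O(n+n^{4(1-\alpha)}\log n)$, respectively.
\end{abstract}

\section{Introduction}
Many large networks are sparse, have degrees that follow a power law, and still contain dense clusters.
Hyperbolic random graphs~\cite{papadopoulos} reproduce these features by a simple rule: random points are placed in a hyperbolic disk, and nearby points are joined.
A parameter $\alpha>1/2$ sets the power-law exponent to $2\alpha+1$~\cite{gugelmann}.
The model is therefore a natural setting in which to ask why some NP-hard problems are easy on typical networks.

This paper concerns the maximum clique problem for $1/2<\alpha<1$, the range in which the graph has cliques of polynomial size.
Our aim is to obtain the known bounds on its expected running time by as short an argument as we can.

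\subparagraph{Previous Work.}
Bl\"asius, Friedrich and Krohmer~\cite{bfk} gave an $O(mn^{2.5})$-time algorithm that uses the coordinates of the vertices.
Following the method of Clark, Colbourn and Johnson~\cite{clark} for unit disk graphs, it solves a matching problem for every edge.
Oh and Oh~\cite[Theorem~7 and Corollary~10]{oh} obtained expected time $O(m+n^{4.5(1-\alpha)})$ with coordinates and $O(m+n^{6(1-\alpha)})$ without them.
They show that a greedy procedure finds a clique of size $\Omega(n^{1-\alpha})$, and that pruning vertices of smaller degree leaves $O(n^{1-\alpha})$ vertices.
These two steps take five applications of Chernoff bounds and three volume estimates from~\cite{bfk}.
The remaining graph is passed to the algorithm of~\cite{bfk}, or to the edge elimination algorithm of Raghavan and Spinrad~\cite{raghavan}.
We know of no other proof of these bounds.
Da Fonseca, de Figueiredo and Pereira de S\'a~\cite{fonseca} recently improved on~\cite{raghavan} for Euclidean unit disk graphs.

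We build on three known ideas.
First, the \emph{inner neighbors} of a vertex, those at least as close to the center as the vertex itself, can be covered by two cliques.
This is due to Bl\"asius, Friedrich, Katzmann and Stephan~\cite[Lemma~7]{bfks}, and we include their short argument.
Second, a maximum clique can be found by eliminating vertices whose neighborhoods are covered by two cliques~\cite{ye}, which takes $O(n^4)$ time in general~\cite{beisegel}.
Third, the number of inner neighbors is the quantity that governs pruning.
It appears in~\cite[Lemma~6]{oh}, and Baguley, Maus, Ruff and Skretas~\cite{baguley} use its maximum to estimate the degeneracy.

\subparagraph{Our results.}
Our observation is that the graph does not have to be made small first.
If every vertex solves the clique problem among its own inner neighbors, the total cost is a sum of powers of the inner degrees, and linearity of expectation reduces it to one integral.
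This gives expected time $O(n+n^{3.5(1-\alpha)}\log n)$ with coordinates (Theorem~\ref{thm:geo}).
The greedy clique, the pruning, the tail bounds and the algorithm of~\cite{bfk} all drop out of the proof.

Without coordinates, we give a deterministic algorithm whose cost on every instance is $O(n)$ plus a constant times the sum of the cubes of the inner degrees.
No further probabilistic argument is needed, and the expected time is $O(n+n^{4(1-\alpha)}\log n)$ (Theorem~\ref{thm:robust}).
This bound implies both bounds of~\cite{oh}.
We quote only two textbook algorithms, one for bipartite matching and one for ordering vertices by minimum degree.

\section{Preliminaries}
We describe a point $v$ of the hyperbolic plane by polar coordinates $(r_v,\phi_v)$.
If the angle between $u$ and $v$ at the origin is $\Delta\in[0,\pi]$, their distance satisfies
\begin{align}
\cosh d(u,v)&=\cosh r_u\cosh r_v-\sinh r_u\sinh r_v\cos\Delta \label{eq:cos}\\
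&=\cosh(r_u+r_v)\sin^2(\Delta/2)+\cosh(r_u-r_v)\cos^2(\Delta/2). \label{eq:half}
\end{align}
The first line is the hyperbolic law of cosines, and the second follows from $\cos\Delta=\cos^2(\Delta/2)-\sin^2(\Delta/2)$.

\subsection{Hyperbolic Random Graphs}\label{sec:model}
Fix constants $1/2<\alpha<1$ and $C$, on which all hidden constants may depend.
Let $R=2\ln n+C$, and assume $n$ is large enough that $R\ge2$.
A graph $G=(V,E)$ drawn from $\mathcal G_{n,\alpha,C}$ has $n$ independent random points as its vertices.
Each has a uniform angle and an independent radius with density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$ on $[0,R]$.
Two vertices are adjacent when their distance is at most $R$.

The \emph{depth} of a vertex $v$ is $R-r_v$.
Substituting $r=R-t$, we see that the depth has density
\begin{equation}\label{eq:depth}
\alpha e^{-\alpha t}\cdot\frac{1-e^{-2\alpha(R-t)}}{(1-e^{-\alpha R})^2}=O(e^{-\alpha t}),\qquad 0\le t\le R.
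\end{equation}

Our time bounds contain a term $n$ where those of~\cite{oh} contain $m=|E|$.
Nothing is lost, because $\mathbb E[m]=\Omega(n)$.
Indeed, by~\eqref{eq:depth}, two given vertices have depths at most $1$ and angle $\Delta\le e^{-R/2}$ with probability $\Omega(1/n)$.
They are then adjacent, since~\eqref{eq:half} gives $\cosh d\le e^R/4+\cosh1\le\cosh R$.

\subparagraph{Inner neighbors.}
Let $I(v)$ be the set of neighbors $u$ of $v$ with $r_u\le r_v$, and call $a_v=|I(v)|$ the \emph{inner degree} of $v$.
Every edge is counted by at least one of its endpoints, so $m\le\sum_v a_v\le\sum_v a_v^p$ for $p\ge1$.
An \emph{outermost} vertex of a set $S\subseteq V$ is a vertex of $S$ with the largest radius.
All its neighbors in $S$ are inner neighbors.

\subsection{Maximum Cliques in Co-bipartite Graphs}\label{sec:matching}
A graph is \emph{co-bipartite} if its vertices can be partitioned into two cliques, possibly empty.
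Given the adjacency matrix of a $k$-vertex graph, we can test this in $O(k^2)$ time by 2-coloring the complement.
The cliques of a co-bipartite graph are the independent sets of its bipartite complement.
By K\"onig's theorem and the matching algorithm of Hopcroft and Karp~\cite{hk}, a maximum clique can therefore be found in $O(k^{2.5})$ time.

The input graph is given by adjacency lists.
A \emph{geometric representation} also provides the coordinates, and as in~\cite{bfk,oh} we then assume that comparing radii or distances takes constant time.

\section{Simple Algorithm for the Maximum Clique Problem}\label{sec:geo}
The algorithm is as follows.
\begin{quote}
For every vertex $v$, compute a maximum clique of $G[I(v)]$ and add $v$ to it.
Return the largest of these $n$ cliques.
\end{quote}
It is correct because a maximum clique with outermost vertex $v$ is contained in $I(v)\cup\{v\}$.
We show that each subproblem is a matching problem, and then bound the total size of the subproblems.

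\subsection{Splitting the Inner Neighbors into Two Cliques}

\begin{lemma}[{\cite[Lemma~7]{bfks}}]\label{lem:two}
For every vertex $v$, the graph $G[I(v)]$ is co-bipartite.
\end{lemma}
\begin{proof}
Rotate the plane so that $\phi_v=0$, and split $I(v)$ into the vertices with angles in $[0,\pi]$ and those with angles in $(-\pi,0)$.
By symmetry, it suffices to show that any $x,y\in I(v)$ with $0\le\phi_x\le\phi_y\le\pi$ are within distance $R$.
For $r\ge0$, let
\[
f(r)=\cosh d\big((r,0),y\big)=\cosh r\cosh r_y-\sinh r\sinh r_y\cos\phi_y .
\]
This function is convex, as $f''=f>0$.
We have $f(0)\le\cosh R$ because $r_y\le R$, and $f(r_v)\le\cosh R$ because $y$ is adjacent to $v$.
Since $0\le r_x\le r_v$, it follows that $f(r_x)\le\cosh R$.
Finally, $\cos(\phi_y-\phi_x)\ge\cos\phi_y$, so~\eqref{eq:cos} gives $\cosh d(x,y)\le f(r_x)\le\cosh R$.
\end{proof}

\subsection{Summing the Costs over All Vertices}
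The following lemma is the only probabilistic step in the analysis of either algorithm.

\begin{lemma}\label{lem:moment}
For fixed $1\le p\le3$, we have $\mathbb E\big[\sum_{v}a_v^p\big]=O\big(n+n^{(p+1)(1-\alpha)}\log n\big)$.
\end{lemma}
\begin{proof}
If two vertices of depths $t$ and $s$ are adjacent, then by~\eqref{eq:half} their angle $\Delta$ satisfies
\[
(\Delta/\pi)^2\le\sin^2(\Delta/2)\le\frac{\cosh R}{\cosh(2R-t-s)}\le2e^{t+s-R}.
\]
As $\Delta/\pi$ is uniform on $[0,1]$ and $e^{R/2}=\Theta(n)$, two vertices of these depths are adjacent with probability $O(\min\{e^{(t+s)/2}/n,\,1\})$.

Now condition on the position of a vertex $v$, and let $t$ be its depth.
The other vertices are independent, and only those of depth $s\ge t$ can belong to $I(v)$.
Thus $a_v$ is binomial, and by~\eqref{eq:depth} its mean is
\[
\lambda=O\Big(\int_t^\infty e^{-\alpha s}\min\{e^{(t+s)/2},n\}\,ds\Big)=O\big(e^{-\alpha t}\min\{e^t,n\}\big).
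\]
Here we integrated each term of the minimum separately, using $\alpha>1/2$ for the first.
The third moment of a binomial variable with mean $\lambda$ is at most $\lambda^3+3\lambda^2+\lambda\le(1+\lambda)^3$.
By Jensen's inequality, its $p$th moment is at most $(1+\lambda)^p=O(1+\lambda^p)$.

It remains to average over $t$.
With $\gamma=p-(p+1)\alpha$, we obtain from~\eqref{eq:depth} that
\[
\mathbb E[a_v^p]=O\Big(1+\int_0^{\ln n}e^{\gamma t}\,dt+n^p\int_{\ln n}^\infty e^{-(p+1)\alpha t}\,dt\Big)=O(1+n^\gamma\log n).
\]
Indeed, the first integral is $O(1)$ if $\gamma<0$ and at most $n^\gamma\ln n$ otherwise, and the last term is $O(n^\gamma)$.
Summing over the $n$ vertices proves the lemma, since $1+\gamma=(p+1)(1-\alpha)$.
\end{proof}

\begin{theorem}\label{thm:geo}
Let $G$ be drawn from $\mathcal G_{n,\alpha,C}$ with $1/2<\alpha<1$.
From $G$ and its geometric representation, a maximum clique can be computed in expected time
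\[
O\big(n+n^{3.5(1-\alpha)}\log n\big),
\]
and hence in expected time $O(m+n^{4.5(1-\alpha)})$.
\end{theorem}
\begin{proof}
One scan of the adjacency lists yields all the sets $I(v)$.
For each $v$, we build the adjacency matrix of $G[I(v)]$ from the coordinates in $O(a_v^2)$ time.
By Lemma~\ref{lem:two} and Section~\ref{sec:matching}, we find its maximum clique in $O(a_v^{2.5})$ time.
The total is $O(n+m+\sum_v a_v^{2.5})=O(n+\sum_v a_v^{2.5})$, and Lemma~\ref{lem:moment} with $p=2.5$ gives the first bound.
The second follows from $\log n=O(n^{1-\alpha})$ and $\mathbb E[m]=\Omega(n)$.
\end{proof}

\section{Simple Robust Algorithm for the Maximum Clique Problem}\label{sec:robust}
Without coordinates we cannot identify the sets $I(v)$, so we have to search for vertices with co-bipartite neighborhoods.
To keep the search cheap, we first pass to a subgraph on which its cost can be charged to the inner degrees.
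The coordinates appear only in the analysis, and both lemmas of this section hold for every placement of the points in the disk.

\subsection{Passing to a Subgraph of Large Minimum Degree}
Let $G_1=G$, and obtain $G_{i+1}$ from $G_i$ by deleting a vertex $v_i$ of minimum degree $\delta_i$.
This ordering can be computed in $O(n+m)$ time~\cite{matula}.
Let $\kappa=\max_i\delta_i$ be the \emph{degeneracy} of $G$.
We assume $\kappa\ge1$, as otherwise $G$ has no edges.
Let $H$ be the first graph $G_i$ with $\delta_i\ge\kappa/2$, and let $h$ be its number of vertices.
We write $\omega$ for the size of a maximum clique of $G$.

\begin{lemma}\label{lem:core}
We have $\kappa/2\le\omega-1\le\kappa$.
Moreover, $H$ contains every maximum clique of $G$, and $h\kappa^3\le64\sum_{v\in V}a_v^3$.
\end{lemma}
\begin{proof}
Some $G_i$ has minimum degree $\kappa$, so its outermost vertex has at least $\kappa$ inner neighbors.
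By Lemma~\ref{lem:two}, at least half of them form a clique with that vertex.
Hence $\omega-1\ge\kappa/2$.

Let $K$ be a maximum clique, and let $v_j$ be the first of its vertices to be deleted.
Then $G_j$ contains $K$, and $\kappa\ge\delta_j\ge\omega-1\ge\kappa/2$.
In particular, $G_j$ is a subgraph of $H$.

Finally, $H$ has at least $h\kappa/4$ edges, each counted in the inner degree of one of its endpoints.
The average of $a_v$ over $H$ is thus at least $\kappa/4$.
By convexity, the average of $a_v^3$ over $H$ is at least $\kappa^3/64$.
\end{proof}

\subsection{Eliminating Vertices with Co-bipartite Neighborhoods}
We now delete the vertices of $H$ one at a time, as in~\cite{ye,beisegel}.
Call a vertex \emph{removable} if, in the current graph, it has at most $2\kappa$ neighbors and they induce a co-bipartite graph.
A vertex is tested again only when it loses a neighbor; the same device is used for edges in~\cite[Section~5.2]{oh} and~\cite{fonseca}.

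We start with a queue holding all vertices of degree at most $2\kappa$ in $H$.
While the queue is nonempty, we extract a vertex $v$.
If $v$ is still present and is removable, we do the following.
\begin{enumerate}
\item Compute a maximum clique among the current neighbors of $v$, add $v$, and record the result.
\item Delete $v$, and insert into the queue each of its neighbors whose degree is now at most $2\kappa$.
\end{enumerate}
At the end we return the largest recorded clique.

\begin{lemma}\label{lem:elim}
This procedure returns a maximum clique of $G$ in $O(n+m+h\kappa^3)$ time.
\end{lemma}
\begin{proof}
Every removable vertex is in the queue at all times, since a deletion can change the status only of the neighbors of the deleted vertex.
Also, as long as the current graph is nonempty, its outermost vertex is removable.
Indeed, by Lemma~\ref{lem:two} its neighbors form two cliques, each of size at most $\omega-1\le\kappa$.
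Thus every vertex of $H$ is eventually deleted.
By Lemma~\ref{lem:core}, $H$ contains a maximum clique of $G$.
When the first vertex of this clique is deleted, the others are among its current neighbors, so a clique of size $\omega$ is recorded.

For the running time, we keep the adjacency lists doubly linked, with pointers between the two copies of each edge.
All deletions then take $O(n+m)$ time in total.
As is standard for graphs of small degeneracy, we also store for each $v_i$ a fixed list $L(v_i)$ of its at most $\kappa$ neighbors in $G_i$.
Every edge appears in the list of one of its endpoints.
Given a set $N$ of at most $2\kappa$ vertices, we can therefore build the adjacency matrix of $G[N]$ in $O(\kappa^2)$ time, by marking $N$ and scanning $L(u)$ for each $u\in N$.
So a test for removability takes $O(\kappa^2)$ time, and Step~1 takes $O(\kappa^{2.5})$ time.
A vertex enters the queue at most once for each value $0,\dots,2\kappa$ of its degree, and undergoes Step~1 once.
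The cost per vertex of $H$ is thus $O(\kappa^3)$.
\end{proof}

\begin{theorem}\label{thm:robust}
Let $G$ be drawn from $\mathcal G_{n,\alpha,C}$ with $1/2<\alpha<1$.
From the adjacency lists of $G$ alone, a maximum clique can be computed in expected time
\[
O\big(n+n^{4(1-\alpha)}\log n\big),
\]
and hence in expected time $O(m+n^{4.5(1-\alpha)})$ and $O(m+n^{6(1-\alpha)})$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:core} and~\ref{lem:elim}, the algorithm takes $O(n+m+\sum_v a_v^3)=O(n+\sum_v a_v^3)$ time.
Apply Lemma~\ref{lem:moment} with $p=3$.
The other bounds follow from $\log n=O(n^{(1-\alpha)/2})$ and $\mathbb E[m]=\Omega(n)$.
\end{proof}

\subparagraph{Arbitrary inputs.}
The algorithm is robust in the sense of~\cite{raghavan}.
If the queue empties before $H$ does, the proof of Lemma~\ref{lem:elim} shows that the input cannot arise from the model.
Otherwise the output is a maximum clique, whatever the input graph.
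To see this, take $G_i\subseteq H$ of minimum degree $\kappa$.
The first of its vertices to be eliminated has a co-bipartite neighborhood of size at least $\kappa$.
So $\omega-1\ge\kappa/2$ still holds, and $H$ contains every maximum clique as before.

\section{Conclusion}
Both running times of~\cite{oh} follow from two facts about inner neighborhoods: they are co-bipartite, and their sizes have small moments.
The resulting algorithms take linear expected time for $\alpha>5/7$ with coordinates and for $\alpha>3/4$ without them.
The bounds of~\cite{oh} are linear for $\alpha\ge7/9$ and $\alpha\ge5/6$, respectively.
We leave open whether linear expected time is possible for every $\alpha>1/2$.
Our algorithms solve each matching problem from scratch, and sharing work between these problems is a natural next step.

\end{document}
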